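\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\Aff}{\mathbb A}\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}\newcommand{\MO}{\mathfrak O}
\newcommand{\Cr}{\operatorname{Cr}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nrd}{\operatorname{nrd}}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Stably conjugate, non-conjugate embeddings]{Stably conjugate, non-conjugate embeddings of an arbitrary finite group into the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every nontrivial finite group has two embeddings into a complex Cremona group that are stably conjugate but have non-conjugate images. If the order of the group is even, one of them can be taken linear. For cyclic groups of order other than $1$, $3$, $5$ there are stably linearizable, non-linearizable embeddings in dimension at most five, and in dimension three when the order is even.
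\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{}
We work over $\CC$. A \emph{$G$-variety} is an irreducible variety with a faithful birational action of a finite group $G$. We write $X\sim X'$ if there is a $G$-equivariant birational map between $X$ and $X'$. Rational $G$-varieties of dimension $n$, up to $\sim$, are the same as embeddings $G\hookrightarrow\Cr_n(\CC)$ up to conjugation. Two embeddings are \emph{stably conjugate} if $X\times\Aff^m\sim X'\times\Aff^{m'}$ for some $m,m'$, where $G$ acts trivially on the affine spaces. An embedding is \emph{stably linearizable} if it is stably conjugate to a linear representation.

Iskovskikh \cite{Isk} showed that the actions of $S_3\times\ZZ_2$ on the plane $x+y+z=0$ and on the torus $xyz=1$ are not conjugate. They are stably conjugate by \cite{LPR}. For which groups does cancellation fail in this way? We show that it fails for all of them. Recall that a variety is \emph{ruled} if it is birational to a product with $\PP^1$.

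\subsubsection{}\label{main}{\bf Theorem.} {\it Let $G\ne1$ be a finite group. For some $n$ there are rational $G$-varieties $X$ and $X'$ of dimension $n$ such that the corresponding embeddings $G\hookrightarrow\Cr_n(\CC)$ are stably conjugate, $X'/G$ is ruled, and $X/G$ is not ruled. In particular, the images of these embeddings are not conjugate.

If $|G|$ is even, then $X'$ can be taken to be a linear representation. In this case $X$ is stably linearizable, but the image of $G$ is not conjugate to any subgroup of $GL_n(\CC)$.}

\medskip
The dimension given by the proof is very large. For cyclic groups there are small examples.

\subsubsection{}\label{cyclic}{\bf Theorem.} {\it Let $m\ne1,3,5$. For some $n\le5$ there is a stably linearizable element of order $m$ in $\Cr_n(\CC)$ that is not conjugate to an element of $PGL_{n+1}(\CC)$. If $m$ is even, one can take $n=3$, and such elements have arbitrarily many moduli up to conjugation.}

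\medskip
An example is the involution
$$
(u,x,s)\longmapsto\Bigl(\frac{x^3+(s^6-1)(3x+2)}{u},\ x,\ -s\Bigr).
$$
Dimension three is the least possible, because stably linearizable cyclic subgroups of $\Cr_2(\CC)$ are linearizable by \cite{Pr} and \cite{Bl}.

\subsection{Commentary}
The earlier examples known to me concern particular groups or families of groups. In the plane the possibilities are severely restricted by Prokhorov \cite{Pr}. Tschinkel and Zhang \cite{TZ} proved that his quartic del Pezzo surface is stably linearizable. Faithful linear representations are always stably conjugate. Some of them are distinguished by the invariant of Reichstein and Youssin \cite{RY} or by Burnside invariants \cite{TYZ}.

Theorem \ref{main} uses quotients of tori by finite groups of automorphisms. As in \cite{Isk}, the obstruction is of Noether--Fano type. Several ingredients are borrowed.
\begin{itemize}
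\item Bounding singularities by the Cartier operator is the method of Frobenius splitting; see \cite{HW}, and \cite{Pa} for toric varieties.
\item The treatment of a product is modelled on Pukhlikov \cite{Pu}. Ramified valuations are handled by the Reid--Tai argument.
\item Stably free modules over quaternion groups that are not free were found by Swan \cite{Sw}. Counting such modules by a mass formula is the method of Vign\'eras \cite{Vi}.
\end{itemize}
Theorem \ref{cyclic} rests on the stably rational surfaces of \cite{BCSS}, \cite{SB}. For even $m$ we use the sign in the Torelli theorem, as in \cite{BW}, \cite{CTT}. For odd $m$ we use the symbols of \cite{KPT}.

\subsection{}
We use two classical facts. The no-name lemma says that $X\times V\sim X\times\Aff^{\dim V}$ for every $G$-variety $X$ and every representation $V$ of $G$. Fischer's theorem says that $V/G$ is rational if $G$ is abelian.

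Let $M\neq0$ be a lattice with dual lattice $N$, and let $T=T_M$ be the torus with character lattice $M$. We write $x^u$ for the character given by $u\in M$. A finite subgroup $\Gamma\subset GL(M)$ acts on $T$. Call the pair $(\Gamma,M)$ \emph{wide} if the following conditions hold.
\begin{description}
\item[(W1)] $\rk(1-\gamma)\ge4$ for all $\gamma\ne1$ in $\Gamma$.
\item[(W2)] There is an element $\gamma_0\in\Gamma$, of order $\kappa$, without nonzero fixed vectors.
\item[(W3)] For all nonzero $u\in M$ and $v\in N$ there is $\gamma\in\Gamma$ with $|\langle\gamma u,v\rangle|>2\kappa$.
\end{description}
By (W3), the representation $M\otimes\QQ$ is irreducible. The following statement is proved in Section 2.

\subsubsection{}\label{nonruled}{\bf Proposition.} {\it If $(\Gamma_1,M_1)$ and $(\Gamma_2,M_2)$ are wide, then $T_{M_1}/\Gamma_1\times T_{M_2}/\Gamma_2$ is not ruled. In particular, neither factor is ruled.}

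\subsection{}
We need wide quotients that have rational Galois covers. For a prime $p$, a \emph{$p$-block} is a wide pair $(\Gamma,M)$ together with a normal subgroup $\Gamma^0\subset\Gamma$ of index $p$ such that $\gamma_0\in\Gamma^0$ and $T_M/\Gamma^0$ is rational. We construct blocks of two kinds.

\subsubsection{}\label{cyclo}{\bf Lemma (the cyclotomic case).} {\it For every prime $p$ there are $p$-blocks of arbitrarily large rank.}

\medskip
{\bf Proof.} Let $q$ be a large power of $p$, let $\zeta$ be a root of unity of order $q$, and let $\OO=\ZZ[\zeta]$, of rank $D=\varphi(q)$. Put $\Gamma=\langle\zeta\rangle$, $\Gamma^0=\langle\zeta^p\rangle$ and $\gamma_0=\zeta^{q/p}$. For $M$ take a nonzero ideal $I\subset\OO$. Then (W1) and (W2) hold, with $\kappa=p$. The trace form identifies $N$ with $I^{-1}\mathfrak d^{-1}$, where the different $\mathfrak d$ divides $q$.

Suppose that (W3) fails for $u\in I$ and $v\in I^{-1}\mathfrak d^{-1}$. Then $c=uv$ is nonzero, and all the traces $\operatorname{Tr}(\zeta^jc)$ are integers in $[-2p,2p]$. There are at most $(4p+1)^D$ such elements $c$. By Fourier inversion, every conjugate of $c$ has absolute value at most $2p$. So the integral ideal $c\mathfrak d$ has norm at most $(2pq)^D\le q^{2D}$.

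The prime of $\OO$ over $p$ is principal, and every other prime has norm greater than $q$. Hence the divisors of $c\mathfrak d$ lie in at most $4^D$ ideal classes. One of these divisors is $uI^{-1}$. So (W3) fails for at most $(16p+4)^D$ ideal classes.

Put $\OO_0=\ZZ[\zeta^p]$, and write $h(q)=h^+(q)h^-(q)$ for the class number of $\OO$. We have $h^+(q/p)\mid h^+(q)$ and $\log h^-(q)=(\frac14+o(1))\varphi(q)\log q$; see \cite[4.11, 4.20]{Wa}. Therefore the kernel of the norm map $\operatorname{Cl}(\OO)\to\operatorname{Cl}(\OO_0)$ has order at least
$$
h^-(q)/h^-(q/p)=q^{(\frac14(1-\frac1p)+o(1))D}.
$$
For large $q$ it contains the class of an ideal $I$ satisfying (W3).

Since $\OO$ is free over $\OO_0$, the Steinitz class of the $\OO_0$-module $I$ is the class of its norm. Thus $I\cong\OO_0^p$. The $\Gamma^0$-lattice $\OO_0$ is induced from the $\langle\gamma_0\rangle$-lattice $\ZZ[\gamma_0]\subset\OO_0$. The torus of the latter is the open torus of $\PP^{p-1}$, on which $\gamma_0$ permutes the coordinates cyclically. This action is linear on an affine chart. Hence $T_I$ is $\Gamma^0$-birational to a representation, and $T_I/\Gamma^0$ is rational by Fischer's theorem. \qed

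\subsubsection{}\label{quat}{\bf Lemma (the quaternion case).} {\it There is a $2$-block $(\Gamma,\Gamma^0,P)$, of some rank $q$, such that $T_P/\Gamma^0\times\Aff^q$ is equivariantly birational to a linear representation of $\Gamma/\Gamma^0=\ZZ_2$. In particular, $T_P/\Gamma\times\Aff^q$ is rational.}

\medskip
{\bf Proof.} Let $q=4d$ be a large power of $2$, and let $\zeta$ have order $q$. The field $F=\QQ(\zeta+\zeta^{-1})$ has degree $d$ and discriminant $D_F=(2d)^d/2\ge d^d$. Consider the quaternion algebra
$$
\HH=\QQ(\zeta)\oplus\QQ(\zeta)j,\qquad j^2=-1,\quad j\zeta=\zeta^{-1}j.
$$
This is the algebra $(-1,-1)$ over $F$. It is ramified at the $d$ real places and split at the odd primes. By parity it is also split at the unique prime over $2$. Put
$$
\Gamma=\langle\zeta,j\rangle,\qquad\Gamma^0=\langle\zeta\rangle,\qquad\gamma_0=-1,\qquad\Lambda=\ZZ[\zeta]\oplus\ZZ[\zeta]j.
$$
Choose a maximal order $\MO\supset\Lambda$. A hat will denote finite ad\`eles, and a superscript $1$ will denote elements of reduced norm one. For $g\in\hat\HH^1$ let $\Lambda g\subset\HH$ be the lattice whose completion is $\hat\Lambda g$, and define $\MO g$ in the same way. The group $\Gamma$ acts on $\Lambda g$ from the left. Conditions (W1) and (W2) hold, with $\kappa=2$.

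\smallskip
\emph{There are many lattices.} By the Eichler--Weil mass formula for the group $\HH^1$ (see \cite{Vi}), the double cosets $\hat\MO^1\backslash\hat\HH^1/\HH^1$, weighted by the inverse orders of their stabilizers, have total mass
$$
2^{-d}|\zeta_F(-1)|=D_F^{3/2}\zeta_F(2)(4\pi^2)^{-d}.
$$
An isomorphism of left modules $\MO g\to\MO g'$ is right multiplication by an element whose reduced norm is a unit of $F$. Given $g$, the class of this unit modulo squares determines the double coset of $g'$. There are $2^d$ such classes. So the modules $\MO g$ fall into at least
\begin{equation}\label{many}
d^{3d/2}(8\pi^2)^{-d}
\end{equation}
isomorphism classes.

\smallskip
\emph{Few of them violate} (W3). Suppose that (W3) fails for $\Lambda g$ and a pair $u,v$. The map
$$
\Lambda g\to\Lambda,\qquad u'\mapsto\sum_{\gamma\in\Gamma/\pm1}\langle\gamma^{-1}u',v\rangle\,\gamma
$$
is $\Lambda$-linear and nonzero. So it is right multiplication by an element of $\HH^*$. It sends $u$ to an element $c\ne0$ whose $q$ coordinates lie in $[-4,4]$. Hence $\MO g$ is isomorphic to a left ideal of $\MO$ containing $c$.

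There are at most $9^q$ possibilities for $c$. The mean of the conjugates of $\nrd c$ is the sum of the squares of the coordinates of $c$. Therefore $\operatorname{N}_{F/\QQ}(\nrd c)\le(16q)^d$.

At a prime $\mathfrak p$ of $F$, the left ideals containing $c$ correspond to the submodules of $\OO_F/\mathfrak p^\alpha\oplus\OO_F/\mathfrak p^\beta$, where $\alpha\le\beta$ and $\alpha+\beta=\ord_{\mathfrak p}\nrd c$. Their number is at most $(\beta+1)^2(\operatorname N\mathfrak p)^\alpha$. For odd $\mathfrak p$ we have $\operatorname N\mathfrak p\ge q-1\ge4$, so this is at most $(\operatorname N\mathfrak p)^{\alpha+\beta}$. For the prime over $2$ it is at most $3\cdot2^{\alpha+\beta}$. Thus the lattices $\Lambda g$ violating (W3) account for at most $3\cdot9^{4d}(64d)^d$ classes of modules $\MO g$. For large $d$ this is less than \eqref{many}. So some $P=\Lambda g$ is wide.

\smallskip
\emph{The module $P$ is stably free.} The group $SL_2(\HH)$ is simply connected and noncompact at the real places. By strong approximation, $\operatorname{diag}(g,1)=k\alpha$ with $k\in GL_2(\hat\Lambda)$ and $\alpha\in SL_2(\HH)$. Hence
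\begin{equation}\label{free}
P\oplus\Lambda\cong\Lambda\oplus\Lambda.
\end{equation}

The group $\Gamma$ permutes a basis of $\Lambda$ up to sign. So the substitution $x\mapsto(x-1)/(x+1)$ in each coordinate gives $T_\Lambda\sim V$ for a representation $V$ of $\Gamma$. By \eqref{free} and Steinitz's theorem, $P\cong\Lambda$ as $\ZZ[\zeta]$-modules. Hence $T_P/\Gamma^0$ is birational to $V/\Gamma^0$, which is rational. We have obtained a $2$-block.

The representation $V$ contains the faithful representation $U$ given by $\zeta(x,y)=(\zeta x,\zeta^{-1}y)$ and $j(x,y)=(y,-x)$. By \eqref{free} and the no-name lemma,
$$
T_P\times\Aff^q\sim T_P\times V\sim V\oplus V\sim U\times\Aff^{2q-2}.
$$
Finally, $U/\Gamma^0$ has coordinates $a=(x/y)^{q/2}$ and $b=xy$, on which $j$ acts by $(a,b)\mapsto(a^{-1},-b)$. This involution is linear in the coordinates $(a-1)/(a+1)$ and $b$. \qed

\subsection{}
We now pass from a subgroup of prime order to the whole group. Let $H\subset G$ have prime order $p$ and index $k$. Take a $p$-block $(\Gamma,\Gamma^0,M)$ and identify $\Gamma/\Gamma^0$ with $H$. The action of $G$ on itself by left translations embeds $G$ into the wreath product $H^k\rtimes S_k$. So
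$$
Z=(T_M/\Gamma^0)^k
$$
is a rational $G$-variety. Let $\tilde\Gamma$ be the preimage of $G$ in $\Gamma^k\rtimes S_k$. Then $Z/G=T_{M^k}/\tilde\Gamma$.

\subsubsection{}\label{induce}{\bf Lemma.} {\it The pair $(\tilde\Gamma,M^k)$ is wide. For the block of Lemma \ref{quat}, the $G$-variety $Z$ is stably linearizable.}

\medskip
{\bf Proof.} An element that moves some summand of $M^k$ has $\rk(1-\gamma)\ge\rk M\ge4$. For the other elements, (W1) follows from (W1) for $M$. For (W2) take $(\gamma_0,\dots,\gamma_0)\in(\Gamma^0)^k$.

Let $u=(u_i)$ and $v=(v_i)$, with $u_i\ne0$ and $v_l\ne0$. The elements of $\tilde\Gamma$ that carry the $i$-th summand to the $l$-th realize every element of $\Gamma$ on that summand. Choose one for which the $l$-th term of $\langle\gamma u,v\rangle$ has absolute value greater than $2\kappa$. Every orbit of $\gamma_0$ in $M$ has sum zero. So we can apply powers of $\gamma_0$ to the other summands to make each of the other terms zero or of the same sign as the $l$-th. This proves (W3).

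Suppose that $T_M/\Gamma^0\times\Aff^q\sim W$ for a representation $W$ of $H$. Then $Z\times(\Aff^q)^k\sim W^k$, where $G$ acts linearly on both $(\Aff^q)^k$ and $W^k$. By the no-name lemma, $Z\times\Aff^{qk}\sim W^k$. \qed

\section{Proof of the main result}

\subsection{}
We first deduce Theorem \ref{main} from Proposition \ref{nonruled}.

Let $|G|=2k$ be even. Take for $X$ the variety $Z$ built from the quaternion block. It is rational and stably linearizable, and $X/G$ is not ruled. Since $\dim X=qk\ge|G|$, there is a faithful representation $X'$ of the same dimension. It is stably conjugate to $X$ by the no-name lemma. For every representation $V\neq0$, the quotient $V/G$ is birational to $\PP(V)/G\times\PP^1$, and so it is ruled.

Now let $G\ne1$ be arbitrary. Let $Y=T_P/\Gamma$ be the variety of dimension $q$ from Lemma \ref{quat}. Choose a prime $p$ dividing $|G|$ and a $p$-block of rank at least $q$, and let $Z$ be the resulting rational $G$-variety. Put
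$$
X=Y\times Z,\qquad X'=\Aff^q\times Z,
$$
where $G$ acts only on $Z$. Since $Y\times\Aff^q$ is rational, $X$ is rational and $X\times\Aff^q\sim X'\times\Aff^q$. The quotient $X'/G$ is ruled. The quotient $X/G=Y\times Z/G$ is not ruled, by Lemma \ref{induce} and Proposition \ref{nonruled}.

It remains to prove the proposition. Given a ruling, we shall construct a pluricanonical form that has no poles on its generic fibre.

\subsection{}
By a \emph{valuation} of a function field we mean $\nu=c\cdot\ord_E$, where $c>0$ is rational and $E$ is a prime divisor on a smooth model. Its restriction to a subfield containing $\CC$ is a valuation in this sense, or is trivial. For a form $\theta$ of top degree put
$$
\nu(\theta)=c\,(\ord_E\theta+1).
$$
This \emph{logarithmic order} does not change when $\nu$ is extended, and $\theta$ is pulled back, to a finite extension. For the trivial valuation all orders are zero.

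Let $\omega=\bigwedge dx_i/x_i$ be the invariant form of a torus $T$. For a valuation $\nu$ of $\CC(T)$ put $A(\nu)=\nu(\omega)\ge0$, and define $v\in N\otimes\QQ$ by $\nu(x^u)=\langle u,v\rangle$. If $v=0$, then $\nu$ has a centre on the smooth variety $T$. In this case $A(\nu)\ge c$, with equality only if $E$ is a divisor on $T$.

\subsubsection{}\label{key}{\bf Lemma.} {\it Let $K$ be a function field over $\CC$ {\rm(}possibly $K=\CC${\rm)}, and let $\eta\ne0$ be a form of top degree on $K$. Let $\nu$ be a valuation of $K(T)$, let $\xi=\nu|_K$, and put $B=\nu(\eta\wedge\omega)-\xi(\eta)$.

Let $f=\sum f_ux^u\in K[M]$ be nonzero, with Newton polytope $\Delta$. Put $\mu=\min\xi(f_u)$, and let $\Delta'$ be the convex hull of the $u$ with $\xi(f_u)=\mu$. If $t>0$ and $t(\Delta-\Delta)\cap M=\{0\}$, then
$$
\nu(f)\le\mu+\langle u,v\rangle+B/t\qquad\text{for all }u\in\Delta'.
$$
In particular, taking $f=1$, we have $B\ge0$.}

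\medskip
{\bf Proof.} We may assume that $u$ is a vertex of $\Delta'$. After dividing $f$ by $f_ux^u$ we have $u=0$, $f_0=1$ and $\mu=0$. The number $B$ does not depend on $\eta$. So take $\eta=\bigwedge dz_i/z_i$ for a transcendence basis $z_i$ of $K$. If $\xi$ is nontrivial, choose $z_1$ to be a uniformizer, and the other $z_i$ to lift a transcendence basis of the residue field. Then $\xi(\eta)=0$.

Choose smooth models on which the divisors of $\nu$ and $\xi$ appear. These models, and the finitely many functions and forms involved, are defined over a finitely generated ring. So for every large prime $\ell$ we can specialize to $\overline{\mathbb F}_\ell$ without changing any of the orders.

Let $\mathcal C$ be the Cartier operator on forms of top degree. It fixes $\eta$. Its local formula shows that $\nu(\mathcal C\theta)\ge\nu(\theta)/\ell$, and likewise for $\xi$.

Put $r=\lfloor t\ell\rfloor$. The exponents of $f^r$ lie in $\ell t(\Delta-\Delta)$, so the only one in $\ell M$ is $0$. Hence
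$$
\mathcal C(f^r\eta\wedge\omega)=\mathcal C(b\eta)\wedge\omega,
$$
where $b\in K$ is the constant term of $f^r$. Since $0$ is a vertex of $\Delta'$, we have $b\equiv1$ modulo the maximal ideal of $\xi$. So $\mathcal C(b\eta)$ is $\eta$ times a $\xi$-unit. Taking logarithmic orders gives $B\ge(r\nu(f)+B)/\ell$. Now let $\ell\to\infty$. \qed

\subsection{}\label{poly}
Let $(\Gamma,M)$ be wide, and let $\Delta\ne\{0\}$ be a $\Gamma$-invariant polytope with rational vertices. It contains $0$ by (W2), and it has full dimension by irreducibility. Put
$$
h(v)=-\min_{u\in\Delta}\langle u,v\rangle,\qquad a=\min_{0\ne v\in N}h(v).
$$
Since $\sum_i\gamma_0^iv=0$, we have $h(-v)\le(\kappa-1)h(v)$. In particular, $a>0$. We claim that
\begin{equation}\label{empty}
\tfrac2a(\Delta-\Delta)\cap M=\{0\}.
\end{equation}
Indeed, let $u$ belong to this set, and choose $v\in N$ with $h(v)=a$. For every $\gamma\in\Gamma$ we have
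$$
|\langle\gamma u,v\rangle|\le\tfrac2a\bigl(h(v)+h(-v)\bigr)\le2\kappa.
$$
So $u=0$ by (W3).

\subsection{}
We now prove Proposition \ref{nonruled}. Put $T=T_1\times T_2$, where $T_i=T_{M_i}$, and $\Gamma=\Gamma_1\times\Gamma_2$. Suppose that $\CC(T)^\Gamma=L(s)$, with $s$ transcendental over $L$.

By transcendence degree, $L$ is contained in neither $\CC(T_1)$ nor $\CC(T_2)$. Choose $y\in L$ outside both fields, and write $y=f_1/f_0$ with $f_0,f_1\in\CC[T]$ coprime. For $\gamma\in\Gamma$ we have $\gamma f_i=\varepsilon_\gamma x^{u_\gamma}f_i$, with $\varepsilon_\gamma\in\CC^*$ and $u_\gamma$ independent of $i$.

Let $\Delta$ be the convex hull of the exponents of $f_0$ and $f_1$. Let $c=(c_1,c_2)$ be the barycentre of its vertices, so that $u_\gamma=\gamma c-c$. Let $\Delta_i$ be the projection of $\Delta-c$ to $M_i\otimes\mathbb R$. It is $\Gamma_i$-invariant, and it is not $\{0\}$ by the choice of $y$. Define $h_i$ and $a_i$ for $\Delta_i$ as in \ref{poly}. We may assume that $a_1\ge a_2$.

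Regard $f_0$ and $f_1$ as Laurent polynomials on $T_2$ with coefficients in $\CC[T_1]$. Each of these coefficients is multiplied by $\varepsilon_\gamma x^{u_\gamma}$ under $\gamma\in\Gamma_1$. Let $g$ be a general $\CC$-linear combination of them. Its Newton polytope is $\Delta_1+c_1$. Put, formally,
$$
\rho=(x^{-c_1}g)^{\frac1{a_2}-\frac1{a_1}}\,(x^{-c}f_0)^{-\frac1{a_2}}.
$$
For sufficiently divisible $j>0$, the form $\Omega=(\rho\,\omega)^j$ is a $\Gamma$-invariant pluricanonical form. So it is a nonzero pluricanonical form of the field $L(s)$. Its divisor on $\PP^1_L$ has degree $-2j$. We shall reach a contradiction by showing that this divisor is effective.

Let $E$ be a closed point of $\PP^1_L$. Let $\nu$ be an extension of $\ord_E$ to $\CC(T)$, with ramification index $e$. Put $A=A(\nu)$, and let $v=(v_1,v_2)$ be the vector associated with $\nu$. Since $\ord_E\Omega=j(A-1+\nu(\rho))$, we have to prove that
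\begin{equation}\label{goal}
A-1+\nu(\rho)\ge0.
\end{equation}
Since $\nu$ is trivial on $L$, it takes the same value on all nonzero members of the pencil $\langle f_0,f_1\rangle$.

\subsection{}
Let $\xi=\nu|_{\CC(T_1)}$ and $A_1=A(\xi)$. Let $\mu$ be the minimum of $\xi(x^{-c_1}\phi)$ over all the coefficients $\phi$ of $f_0$ and $f_1$. By \eqref{empty} we can apply Lemma \ref{key} to $g$, with $K=\CC$ and $t=2/a_1$. It gives
\begin{equation}\label{first}
\mu\le\xi(x^{-c_1}g)\le\tfrac12a_1A_1-h_1(v_1).
\end{equation}
If $\xi$ is trivial, all three terms are zero.

Next apply the lemma to a general member $f$ of the pencil, with $K=\CC(T_1)$ and $t=2/a_2$. Here $B=A-A_1\ge0$. The group $\Gamma_2$ permutes the coefficients of $f$ up to constant factors. So the polytope $\Delta'-c_2$ is $\Gamma_2$-invariant and contains $0$. We get
\begin{equation}\label{second}
\nu(x^{-c}f_0)\le\mu+\tfrac12a_2(A-A_1)-h',
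\end{equation}
where $h'=-\min_{u\in\Delta'-c_2}\langle u,v_2\rangle\ge0$. If $\xi$ is trivial, then $h'=h_2(v_2)$.

The exponent of $g$ in $\rho$ is nonnegative. So \eqref{first} and \eqref{second} give
\begin{equation}\label{third}
\nu(\rho)\ \ge\ -\frac\mu{a_1}-\frac{A-A_1}2+\frac{h'}{a_2}\ \ge\ -\frac A2+\frac{h_1(v_1)}{a_1}+\frac{h'}{a_2}.
\end{equation}
This proves \eqref{goal} whenever $A\ge2$.

\subsubsection{}{\bf The case $e>1$.}
Let $\gamma$ generate the inertia group of $\nu$. Choose a uniformizer $z$ with $\gamma z=\epsilon z$, where $\epsilon$ has order $e$. Then $\gamma$ acts trivially on the residue field. The module of $1$-forms with logarithmic poles at $\nu$ has a $\gamma$-invariant basis $dz/z,dz_2,dz_3,\dots$.

Choose a basis $\theta_i$ of the translation-invariant $1$-forms on $T$ such that $\gamma\theta_i=\epsilon^{j_i}\theta_i$, with $0\le j_i<e$. The $\theta_i$ have at most logarithmic poles. So their coefficients in the above basis are divisible by $z^{j_i}$. The eigenvalues of $\gamma$ are stable under complex conjugation, and therefore
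$$
A\ge\frac1e\sum j_i=\frac12\rk(1-\gamma)\ge2
$$
by (W1). So \eqref{goal} holds.

\subsubsection{}{\bf The case $e=1$.}
Now $A$, $A_1$ and $v$ are integral, and we may assume that $A\le1$. If $v_1\ne0$, then $h_1(v_1)\ge a_1$. If $\xi$ is trivial and $v_2\ne0$, then $h'\ge a_2$. In both situations \eqref{goal} follows from \eqref{third}. Two possibilities remain.

Suppose that $v_1=0$ and $\xi$ is nontrivial. Then $1\le A_1\le A\le1$, so $\xi$ is the order along a prime divisor of $T_1$. Since $f_0$ and $f_1$ are coprime, $\mu=0$. The first inequality in \eqref{third} gives $\nu(\rho)\ge0$, and \eqref{goal} holds.

Suppose that $\xi$ is trivial and $v_2=0$. Then $A=1$, and $\nu$ is the order along a prime divisor of $T$. Since $\nu(f_0)=\nu(f_1)$, coprimality gives $\nu(f_0)=0$. So $\nu(\rho)\ge0$, and \eqref{goal} holds.

This proves Proposition \ref{nonruled} and Theorem \ref{main}. \qed

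\section{Cyclic groups in small dimension}

\subsection{}\label{known}
We use the following results. Let $P$ be an irreducible cubic polynomial over a field $k$ of characteristic zero, whose discriminant is $t$ times a square, where $t$ is not a square. Let $S$ be the surface $y^2-tz^2=P(x)$. Then $S$ is stably $k$-rational \cite{BCSS}, and in fact $S\times\Aff^2$ is $k$-rational \cite{SB}. When $k$ is the function field of $\PP^1_\CC$, the total space is, for suitable $P$, an irrational complex threefold \cite{BCSS}.

We also use equivariant weak factorization \cite{AKMW}: a $G$-birational map between smooth projective $G$-varieties is a composition of blow-ups and blow-downs with smooth invariant centres.

\subsection{}{\bf The case of even $m$.}
Put $r=s^{m/2}$ and $t=r^2$. Take $f\in\CC[r]$ of degree $d$, with $md\ge6$, and put $\bar f(r)=f(-r)$. Assume that $f\bar f$ has no multiple roots. Let $\epsilon$ be a root of unity of order $m$, and put
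$$
P=x^3-3f\bar fx-f\bar f(f+\bar f),\qquad g(u,x,s)=(P/u,\ x,\ \epsilon s).
$$
The coefficients of $P$ lie in $\CC[t]$, and $g\in\Cr_3(\CC)$ has order $m$. The example in the introduction is $m=2$, $f=1+s^3$.

If $\alpha^3=f^2\bar f$, then $\alpha+f\bar f/\alpha$ is a root of $P$. So $P$ is irreducible over $\CC(s)$. The smooth model $C$ of the curve $P(x,s)=0$ is a cyclic triple cover of the $s$-line with $md$ branch points. It is trigonal of genus $md-2\ge4$, and hence it is not hyperelliptic.

\smallskip
\emph{The element $g$ is stably linearizable.} The discriminant $-27(f\bar f)^2(f-\bar f)^2$ of $P$ is $t$ times a square in $\CC(t)$. Put $u'=P/u$. The functions $y=(u+u')/2$ and $z=(u-u')/2r$ are $g$-invariant and satisfy $y^2-tz^2=P$. Hence
$$
\CC(u,x,s)=\CC(t)(S)\otimes_{\CC(t)}\CC(s),
$$
where $g$ acts only on the second factor. By \ref{known}, $g$ is conjugate in $\Cr_5(\CC)$ to $\operatorname{diag}(\epsilon,1,1,1,1)$.

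\smallskip
\emph{The element $g$ is not linearizable.} Choose an equivariant blow-up $R$ of $\PP^1_x\times\PP^1_s$ on which $\operatorname{div}P=D+2D'$ with $D$ smooth. To do this, first make the divisor normal crossing, and then blow up the points where two components of odd multiplicity meet. The curve $D$ is a disjoint union of $C$ and rational curves.

Regard $P$ as a section of $\OO(-2D')$. The equation $uu'=Pw^2$ defines a smooth projective conic bundle $X\to R$ on which $g$ acts regularly. The projection $(u:w)$ presents $X$ as the blow-up of a $\PP^1$-bundle over $R$ along a copy of $D$. So the intermediate Jacobian $J(X)$ is $J(C)$ as a principally polarized abelian variety \cite{CG}.

This isomorphism is induced by the family of lines $u=0$ over $C$. The family $u'=0$ induces its negative, because the sum of the two maps factors through $H^3(R,\ZZ)=0$. Since $g$ interchanges the two families, it acts on $J(C)$ as $-g_C$, where $g_C$ is the induced automorphism of $C$. By the Torelli theorem, the automorphism group of the polarized Jacobian is $\Aut(C)\times\{\pm1\}$. So $-g_C\notin\Aut(C)$.

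The decomposition of a principally polarized abelian variety into indecomposable factors is unique. An equivariant blow-up only adds Jacobians of curves, with the actions induced from these curves. So the existence of an invariant factor $J(C)$ on which $\langle g\rangle$ does not act through $\Aut(C)$ is an equivariant birational invariant. Therefore $g$ is not conjugate to an automorphism of $\PP^3$, and the conjugacy class of $\langle g\rangle$ determines $C$. Since $\Aut(C)$ is finite, these curves have $d-1$ moduli as $f$ varies.

\subsection{}{\bf The case of odd $m\ge7$.}
Let $Y$ be an irrational threefold such that $Y\times\PP^2$ is rational. It is not ruled, because unirational surfaces are rational. Let $G=\ZZ_m$ act on $\PP^1$ by rotations.

If $Y\times\PP^1$ is rational, it gives a stably linearizable element of $\Cr_4(\CC)$. This element fixes a non-ruled divisor. A birational map onto $\PP^4$ cannot contract such a divisor, whereas a divisor fixed by a nontrivial projective transformation is a hyperplane. So we are done in this case.

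Assume now that $Y\times\PP^1$ is irrational. Let $X=Y\times\PP^1\times\PP^1$, with $G$ acting on the last factor. This variety is rational and stably linearizable.

\subsubsection{}{\bf Lemma.} {\it There is a symmetric function $\vartheta(a,b)$ on the pairs generating $\ZZ_m$, with values in an abelian group, such that $\vartheta(1,0)+\vartheta(-1,0)\ne0$ and
\begin{equation}\label{rel}
\vartheta(a,b)=\vartheta(a,b-a)+\vartheta(a-b,b)\ \ (a\ne b),\qquad\vartheta(a,a)=\vartheta(a,0).
\end{equation}}

{\bf Proof.} For $a,b\ne0$ put
$$
\vartheta(a,b)=\sum_\zeta\frac1{(1-\zeta^a)(1-\zeta^b)},\qquad\vartheta(a,0)=\sum_\zeta\frac1{1-\zeta^a}=\frac{\varphi(m)}2,
$$
where $\zeta$ runs over the primitive $m$-th roots of unity. Then $\vartheta(a,-a)$ equals
$$
k=\varphi(m)\psi(m)/12,\qquad\text{where }\psi(m)=m\prod_{p\mid m}(1+1/p).
$$
For $a,b\ne0$ the first relation in \eqref{rel} holds term by term. For $b=0$ it says that $\vartheta(a,-a)=0$. Also $\vartheta(a,a)=\vartheta(a,0)-k$. So \eqref{rel} holds in $\QQ/k\ZZ$. The sum $\vartheta(1,0)+\vartheta(-1,0)=\varphi(m)$ vanishes there only if $\psi(m)$ divides $12$, that is, only if $m=9$ or $11$.

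In these two cases, for a unit $a$, put $\vartheta(a,ai)=\alpha_i+\beta_i\log_2a$. Here $\log_2$ is the discrete logarithm. The values are taken in $\ZZ_3$ for $m=9$ and in $\ZZ_5$ for $m=11$. For $i=0,1,\dots,m-1$ the coefficients are as follows.
$$
\begin{array}{l|l|l}
m&(\alpha_i)&(\beta_i)\\\hline
9&1,1,1,0,0,1,1,0,0&0,0,0,2,0,0,1,0,0\\
11&2,2,2,3,0,0,2,2,4,0,0&0,0,0,1,1,0,0,4,4,0,0
\end{array}
$$
Symmetry and \eqref{rel} are checked by substituting each $i$. We have $\vartheta(1,0)+\vartheta(-1,0)=2\alpha_0\ne0$. \qed

\subsubsection{}
Call a variety $W$ of dimension at most $4$ \emph{special} if $W\times\PP^{4-\dim W}$ is birational to $Y\times\PP^1$. Such a variety is unirational and irrational, so $\dim W\ge3$.

For a smooth projective $G$-fivefold, let $I$ be the sum of $\vartheta(a,b)$ over the special components of the fixed locus of $G$. Here $a,b$ are the weights of the normal bundle, and $b=0$ for a divisor.

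We claim that $I$ is unchanged by an equivariant blow-up. The new fixed components are projective bundles over components $W$ of the fixed locus in the centre. They are special exactly when $W$ is. A special $W$ has dimension three, so it is a whole component of the centre. Let $a,b$ be its normal weights.

If both are nonzero, then $W$ was a component of the fixed locus. It is replaced by two components with weights $(a,b-a)$ and $(a-b,b)$, or by a divisor of weight $a$ if $a=b$. If $b=0$, the blow-up adds one component with weights $(a,-a)$. In each case the claim follows from \eqref{rel}.

We have $I(X)=\vartheta(1,0)+\vartheta(-1,0)\ne0$. For an action on $\PP^5$ all the fixed components are rational, so $I=0$. This completes the proof of Theorem \ref{cyclic}. \qed

\subsection{Commentary}
Two questions are not settled here. For a general group of odd order, Theorem \ref{main} does not assert that either embedding is linear. I do not know whether $\ZZ_3$ or $\ZZ_5$ has a stably linearizable, non-linearizable action on a rational variety. Nor do these methods decide whether Prokhorov's binary dihedral conic bundles \cite{Pr} with more than five degenerate fibres are stably linearizable.

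\end{document}
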